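\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\B{\mathbb B}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\CC{\mathcal C}
\def\EE{\mathcal E}
\def\ve{\varepsilon}
\def\vp{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A gap for the squeezing function]
{A gap for the squeezing function at weakly pseudoconvex boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} A $\CC^\infty$-smooth pseudoconvex boundary point of a bounded domain in $\C^n$
is proved to be strictly pseudoconvex whenever the nontangential lower limit of the squeezing
function there exceeds $\sqrt{27/31}.$ At an h-extendible point, one nontangential sequence
suffices. For convex domains the optimal constant is $2/\sqrt5.$ The method also gives sharp
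bounds for the D'Angelo type in terms of the pinching of a complete K\"ahler metric.
\end{abstract}

\maketitle

Let $\B_n$ be the unit ball in $\C^n,$ $n\ge2,$ and let $\D$ be the unit disc. For a bounded domain
$D\subset\C^n$ and $z\in D,$ the value $s_D(z)$ of the squeezing function is the supremum of those
$\sigma>0$ for which some holomorphic embedding $\psi:D\to\B_n$ satisfies
$$\psi(z)=0,\qquad\sigma\B_n\subset\psi(D).$$

This function tends to $1$ at the boundary of any $\CC^2$-smooth strictly pseudoconvex domain
\cite{DGZ}. J.E. Forn{\ae}ss and E.F. Wold \cite{FW} disproved the converse in the class $\CC^2$
and raised the question for $\CC^\infty$-smooth pseudoconvex domains.

The case of finite type in $\C^2$ is due to S. Joo and K.-T. Kim \cite{JK}. N. Nikolov \cite{Nik}
proved that an h-extendible point is strictly pseudoconvex if $s_D\to1$ along one nontangential
sequence; see \cite{MV} for a local version. Recently, X. Qin \cite{Qin} settled the question: a
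$\CC^{2,\alpha}$-smooth boundary point of a bounded pseudoconvex domain is strictly pseudoconvex if
$s_D\to1$ along the inner normal.

All these results require the limit to be exactly $1,$ and it is pointed out in \cite{Qin} that no
uniform gap is obtained there. For convex domains, A. Zimmer \cite{Z1,Z2} showed by compactness
that it is enough to have $s_D\ge1-\ve$ near the whole boundary, where $\ve>0$ depends on $n$
(and on $\alpha$ in the $\CC^{2,\alpha}$-smooth case).

We prove a gap theorem without convexity. It is local, and its constant is explicit and does not
depend on the dimension.

A point $a\in\partial D$ is called $\CC^k$-smooth pseudoconvex if $\partial D$ is $\CC^k$-smooth and
Levi pseudoconvex near $a.$ A $\CC^\infty$-smooth such point is h-extendible if it is of finite type and its
Catlin and D'Angelo multitypes agree \cite{Yu1,Yu2}. A sequence $a_j\to a$ in $D$ is nontangential if
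$|a_j-a|=O(\operatorname{dist}(a_j,\partial D)).$ Put
$$s_*(a)=\inf\Big\{\liminf_{j\to\infty}s_D(a_j):a_j\to a\mbox{ nontangentially}\Big\}.$$

\begin{theorem}\label{main} Let $a$ be a $\CC^\infty$-smooth pseudoconvex boundary point of a bounded
domain $D$ in $\C^n.$ Then $a$ is strictly pseudoconvex in each of the following cases:

{\rm(a)} $s_*(a)>\sqrt{27/31}=0.933\ldots;$

{\rm(b)} $a$ is h-extendible and $\limsup s_D(a_j)>\sqrt{27/31}$ for some nontangential sequence
$a_j\to a;$

{\rm(c)} $D$ is convex and $s_*(a)>2/\sqrt5=0.894\ldots$

None of these constants can be replaced by a number less than $2/\sqrt5.$
\end{theorem}

Part (b) strengthens the main theorem of \cite{Nik}. We do not know the best constant in (a) and (b),
nor whether (b) holds at all points of finite type.

Theorem \ref{main} comes from an inequality between the squeezing function and the type. Let $\rho$
be a defining function near a $\CC^2$-smooth point $a.$ Denote by $\tau(a)\in[2,\infty]$ the supremum
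of all $T$ such that
\begin{equation}\label{contact}
\rho(c(\lambda))=O(|c(\lambda)-a|^T)
\end{equation}
for some nonconstant holomorphic germ $c:(\C,0)\to(\C^n,a).$ In the $\CC^\infty$-smooth case, this is the
D'Angelo type. As is well known, at a pseudoconvex point which is not strictly pseudoconvex one has
$\tau(a)\ge4$ in the $\CC^\infty$-smooth case, and $\tau(a)\ge2+\alpha$ in the $\CC^{2,\alpha}$-smooth case,
$0<\alpha\le1.$

\begin{theorem}\label{type} Let $a$ be a $\CC^2$-smooth pseudoconvex boundary point of a bounded domain
$D$ in $\C^n,$ and let $\tau=\tau(a),$ $\sigma=s_*(a).$

{\rm(a)} One has
\begin{equation}\label{gen}
\sigma(\sigma^2-r^2)\le(1-r^2)^{2-2/\tau},\qquad0<r<1.
\end{equation}

{\rm(b)} If $a$ is h-extendible, then \eqref{gen} remains true with $\limsup s_D(a_j)$ in place of $\sigma,$
for any nontangential sequence $a_j\to a.$

{\rm(c)} If $D$ is convex, then
\begin{equation}\label{con}
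\sigma^2\big(r^2+(1-r^2)^{2/\tau}\big)\le1,\qquad0<r<1.
\end{equation}
This bound is optimal for each finite $\tau.$
\end{theorem}

\begin{corollary}\label{cor} Let $D$ and $a$ be as in Theorem \ref{type}.

{\rm(a)} If $a$ is $\CC^{2,\alpha}$-smooth and $s_*(a)>1-\alpha/27,$ then $a$ is strictly pseudoconvex.

{\rm(b)} If $s_*(a)>(\sqrt{65}-1)/8=0.882\ldots,$ then $\tau(a)<\infty.$
\end{corollary}

Corollary \ref{cor}(a) contains the theorem of Qin quoted above. Indeed, composing $\psi$ with an automorphism of
$\B_n$ gives
\begin{equation}\label{lip}
s_D(z)\ge\frac{s_D(w)-t}{1-ts_D(w)},\qquad t=\tanh k_D(z,w),
\end{equation}
where $k_D$ is the Kobayashi distance. A nontangential sequence stays within bounded $k_D$-distance of the
inner normal, as is seen in an interior tangent ball. So $s_*(a)=1$ if $s_D\to1$ along the normal. For a gap,
however, the normal alone is not enough; see Example 2 at the end.

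The same proof applies to K\"ahler metrics, and there the constants are sharp.

\begin{theorem}\label{kah} Let $a$ be a $\CC^2$-smooth pseudoconvex boundary point of a bounded domain $D$ in
$\C^n.$ Let $\omega$ be a complete K\"ahler metric on $D$ with bounded curvature, and let $0<A\le B.$

{\rm(a)} If the holomorphic bisectional curvature of $\omega$ lies in $[-B,-A]$ near $a,$ then $\tau(a)\le B/A.$

{\rm(b)} If the holomorphic sectional curvature of $\omega$ lies in $[-B,-A]$ near $a,$ and $2A>B,$ then
$\tau(a)\le2B/(2A-B).$ In particular, if $a$ is $\CC^\infty$-smooth and $A/B>3/4,$ then $a$ is strictly
pseudoconvex.

Both bounds are attained for each finite value of $\tau(a),$ and the constant $3/4$ is optimal.
\end{theorem}

F. Bracci, H. Gaussier and A. Zimmer \cite{BGZ} obtained non-quantitative versions of this for convex domains.
They conjectured that a $\CC^\infty$-smooth, bounded pseudoconvex domain admits a complete K\"ahler metric with
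negatively pinched bisectional curvature near the boundary if and only if it is of finite type. Part (a) proves
the ``only if'' half. They also asked whether a bounded domain of class $\CC^k,$ $k>2,$ is strictly pseudoconvex if it has
a complete K\"ahler metric whose holomorphic sectional curvature tends to a negative constant at the boundary.
Such a domain is pseudoconvex \cite{Oh}, so (b) gives a positive answer.

The idea of comparing growth exponents along the normal with those of the ball is Zimmer's \cite{Z2}.
Normal translations, and a holomorphic conormal along discs in the boundary, are used in \cite{Qin} to study the
Bergman kernel as $s_D\to1.$ Here we take no limit of ball charts, except in the h-extendible case. Instead, we
pair the length of a vector with the length of a covector to get a subharmonic function on the complex normal line.
\smallskip

We begin with some notation and three auxiliary statements. Write $\kappa_D$ and $\gamma_D$ for the
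Kobayashi-Royden and Carath\'eodory-Reiffen metrics, with $\kappa_\D(0;1)=\gamma_\D(0;1)=1.$ Let $e_1=(1,0').$

After a translation and a unitary map, $a=0$ and $D=\{\rho>0\}$ near $0,$ where $\rho(z)=\re z_1+O(|z|^2).$ Set
$\nu=2\,\partial\rho/\partial z_1$ and $\vp=\arg\nu,$ so that $\nu(0)=1$ and $\vp(0)=0.$ The substitution of
$z_1(1+l(z'))$ for $z_1,$ with $l$ complex linear, fixes the line $\C e_1$ pointwise and adds $\im l$ to the restriction of
$d\vp(0)$ to $\{z_1=0\}.$ We therefore may, and do, work in local coordinates in which
\begin{equation}\label{norm}
d\vp(0)=0\quad\mbox{on }\{z_1=0\}.
\end{equation}
In these coordinates, fix a small ball $U$ centered at $0$ such that $D\cap U$ is pseudoconvex and $|\nu-1|<1/4$ on $U.$
Then $|\vp|<\pi/8$ on $U.$ Let $U'$ be the closed concentric ball of half the radius. Uniformly in $z\in U',$
\begin{equation}\label{tay}
\rho(z+\zeta e_1)=\rho(z)+\re(\nu(z)\zeta)+O(|\zeta|^2).
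\end{equation}
Since $D$ is bounded, the Cauchy estimates give an $r_0\in(0,1)$ such that
\begin{equation}\label{loc}
F(r_0\D)\subset U'\quad\mbox{whenever }F\in\mathcal O(\D,D)\mbox{ and }F(0)\mbox{ is close to }0.
\end{equation}

The two assertions of the next lemma are essentially known, cf. \cite{KR} and \cite{BF}. We give a proof that
works in our regularity.

\begin{lemma}\label{disc} If $f:\D\to\overline D\cap U'$ is holomorphic and $f(0)=0,$ then $f(\D)\subset\partial D$ and
$\vp\circ f$ is harmonic.
\end{lemma}

\noindent{\it Proof.} Let $\delta(z)=\sup\{t>0:z+t\D e_1\subset D\cap U\}.$ The function $-\log\delta$ is
plurisubharmonic on $D\cap U.$ By \eqref{tay}, $\delta(z+te_1)\ge t/2$ for $z\in\overline D\cap U'$ and small $t>0.$
Also by \eqref{tay},
\begin{equation}\label{del}
\delta(z+t\eta e_1)/t\to|\eta|\cos(\vp(z)+\arg\eta)\quad\mbox{as }t\to0+,
\end{equation}
uniformly on compact sets of pairs $(z,\eta)\in(\partial D\cap U')\times\C$ where the right-hand side is positive.

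The subharmonic functions $-\log(\delta(f+te_1)/t)$ are uniformly bounded above. They tend to $0$ at the origin, and to $-\infty$
on the open set $f^{-1}(D).$ By the sub-mean value inequality, this set is empty.

Now take a disc $\D'\Subset\D.$ Let $H$ be the harmonic function on $\D'$ with the boundary values of $\vp\circ f.$ Then
$|\vp\circ f-H|<\pi/4.$ Choose a holomorphic $G$ on $\D'$ with $\im G=-H,$ and apply \eqref{del} with $z=f$ and
$\eta=\exp(G\pm i\pi/4).$ Since $\re G$ is harmonic, both functions
$$-\log\cos(\vp\circ f-H\pm\pi/4)$$
are subharmonic on $\D'.$ The maximum principle gives $|\vp\circ f-H\pm\pi/4|\le\pi/4$ for both signs. Hence
$\vp\circ f=H.$\qed
\smallskip

Put $S(L,x)=\{\zeta\in\C:0<\re\zeta<x,\ |\im\zeta|\le L\re\zeta\}.$ We say that an assertion holds
{\it nontangentially} if, for each $L>0,$ it holds in $S(L,x_L)$ for some $x_L>0.$ For example, $\zeta e_1\in D$
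nontangentially. It is essential that the constant in the next proposition does not depend on $L.$

\begin{proposition}\label{tran} There is a $C_0>0$ with the following property. For each $L>0$ there is an $x_L>0$ such that
$$\kappa_D(\zeta'e_1;u)\le C_0\,\kappa_D(\zeta e_1;u)$$
whenever $u\in\C^n,$ $\zeta,\zeta'\in S(L,x_L)$ and $\re\zeta'\ge2\re\zeta.$
\end{proposition}

\noindent{\it Proof.} Take $C_0=4/r_0.$ Suppose that, for some $L,$ the inequality fails for $\zeta_j,\zeta'_j\to0$ and
$u_j\ne0.$ By \eqref{loc}, there are holomorphic maps $f_j:\D\to D\cap U'$ with
$$f_j(0)=\zeta_je_1,\qquad u_j=\alpha_jf'_j(0),\qquad0<\alpha_j\le2r_0^{-1}\kappa_D(\zeta_je_1;u_j).$$
We may assume that $f_j\to f$ locally uniformly. By Lemma \ref{disc}, there is a holomorphic function $G$ on $\D$ with
$\im G=-\vp\circ f$ and $G(0)=0.$ Since $f(\D)\subset\partial D,$ the vector $f'(0)$ lies in $\{z_1=0\}.$ Thus
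\eqref{norm} gives $G'(0)=0.$

The numbers $\eta_j=\zeta'_j-\zeta_j$ tend to $0$ and satisfy $|\im\eta_j|\le3L\re\eta_j.$ Set
$$F_j=f_j+\eta_j\exp(G)\,e_1.$$
On $\{|\lambda|\le1/2\},$ the functions $\nu(f_j)\exp G$ converge uniformly to a positive function. By \eqref{tay},
there is a $c>0$ such that, on this disc and for large $j,$
$$\rho(F_j)\ge\rho(f_j)+c|\eta_j|-O(|\eta_j|^2)>0.$$
So $F_j(\frac12\D)\subset D.$ Moreover, $F_j(0)=\zeta'_je_1$ and $F'_j(0)=f'_j(0).$ Hence
$\kappa_D(\zeta'_je_1;u_j)\le2\alpha_j\le C_0\kappa_D(\zeta_je_1;u_j),$ a contradiction.\qed
\smallskip

For $\re\zeta>0$ and $0<r<1,$ let
$$\Phi_\zeta(\lambda)=i\im\zeta+\frac{1+\lambda}{1-\lambda}\re\zeta,\qquad
M_rw(\zeta)=\frac1{2\pi}\int_0^{2\pi}w(\Phi_\zeta(re^{it}))\,dt.$$
Thus $\Phi_\zeta$ maps $\D$ onto the right half-plane, and $M_r$ is the mean over a hyperbolic circle centered at $\zeta.$
As $\re\Phi_\zeta(\lambda)=(1-|\lambda|^2)|1-\lambda|^{-2}\re\zeta,$ we have
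\begin{equation}\label{log}
M_r(\log\re)(\zeta)=\log\re\zeta+\log(1-r^2).
\end{equation}
If $\zeta\in S(L,x),$ then $\Phi_\zeta(r\overline\D)\subset S(L',\frac{1+r}{1-r}x),$ where $L'$ depends only on $L$ and $r.$

For a norm $N$ on $\C^n$ and a covector $\theta,$ write $N^*(\theta)=\sup\{|\theta(u)|:N(u)\le1\}.$

\begin{proposition}\label{key} Let $N_\zeta$ be norms on $\C^n$ which depend continuously on $\zeta,$ where $\zeta e_1\in D\cap U.$
Let $v\in\C^n\setminus\{0\},$ $T>0,$ $p,q\ge0,$ $b\in\R$ and $0<r<1.$ Assume that:

{\rm(i)} $C^{-1}\kappa_D(\zeta e_1;\cdot)\le N_\zeta\le C\kappa_D(\zeta e_1;\cdot)$ nontangentially, with $C$ independent of $L;$

{\rm(ii)} $\int_0^xN_t(e_1)\,dt=\infty$ for small $x>0;$

{\rm(iii)} $N_x(v)=O(x^{-1/T})$ as $x\to0+;$

{\rm(iv)} for the covectors $\theta\ne0,$ the functions
$$w(\zeta)=p\log N_\zeta(v)+q\log N^*_\zeta(\theta)-b\log\re\zeta$$
satisfy $w\le M_rw$ nontangentially, with $x_L$ independent of $\theta.$

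Then $q-p/T\le b.$
\end{proposition}

\noindent{\it Proof.} We only use covectors of Euclidean length $1.$ All constants and thresholds below are independent of
$\theta,$ and the constants $C$ are also independent of $L.$ Put
$$f_1(s)=\log N_{e^s}(v),\qquad f_2(s)=\log N^*_{e^s}(\theta),\qquad f(s)=pf_1(s)+qf_2(s)-bs.$$
Since $C^{-1}|u|\le\kappa_D(xe_1;u)\le C|u|/x$ for small $x>0,$ condition (i) gives
\begin{equation}\label{grow}
|f_1(s)|+|f_2(s)|\le C|s|\quad\mbox{for $s$ near }-\infty.
\end{equation}

{\it Step 1. Passage to a subharmonic function.} Let $d\mu(\xi)=(\re\xi)^{-2}dA(\xi)$ be the invariant measure of the half-plane, and let
$$Kw(\zeta)=\int\log^+\Big(r\Big|\frac{\xi+\overline\zeta}{\xi-\zeta}\Big|\Big)w(\xi)\,d\mu(\xi).$$
The operators $K$ and $M_r$ are symmetric with respect to $\mu,$ and $K1$ is a positive constant. For a test function $\chi,$
the Green-Jensen formula for $\chi\circ\Phi_\zeta$ reads $K((\re\xi)^2\Delta\chi)=2\pi(M_r\chi-\chi).$ Hence
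$$\int Kw\,\Delta\chi\,dA=2\pi\int w\,(M_r\chi-\chi)\,d\mu=2\pi\int(M_rw-w)\,\chi\,d\mu.$$
By (iv), the continuous function $W=Kw/K1$ is subharmonic nontangentially.

The number $W(\zeta)$ is a weighted mean of $w$ over $\Phi_\zeta(r\D).$ Put $s=\log\re\zeta$ and $d=1+\log\frac{1+r}{1-r}.$
By Proposition \ref{tran} and (i), nontangentially in $\zeta$ we have
$$C^{-1}N_{e^{s+d}}\le N_\xi\le CN_{e^{s-d}},\qquad\xi\in\Phi_\zeta(r\D).$$
Passing to dual norms reverses these inequalities. So, nontangentially,
\begin{equation}\label{two}
\begin{aligned}
W(\zeta)&\le pf_1(s-d)+qf_2(s+d)-bs+C,\\
W(\zeta)&\ge pf_1(s+d)+qf_2(s-d)-bs-C.
\end{aligned}
\end{equation}

{\it Step 2. Choice of $\theta.$} Fix $\ve\in(0,1/4).$ By (ii), there are arbitrarily large $R$ with
$N_{e^{-R}}(e_1)\ge e^{(1-\ve)R}.$ For such an $R,$ the Hahn-Banach theorem gives a covector with $\theta(e_1)=1$ and
$N^*_{e^{-R}}(\theta)\le e^{-(1-\ve)R}.$ Its Euclidean length is at least $1,$ so the last inequality survives normalization.
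By Proposition \ref{tran} and (i),
\begin{equation}\label{cov}
f_2(s)\le-(1-\ve)R+C,\qquad s\le-R-1.
\end{equation}
From now on, $R\to\infty$ through such values, and $\theta$ depends on $R.$

Take smooth functions $\chi_1,\chi_2\ge0$ of integral $1,$ supported in $[-1-2\ve,-1-\ve]$ and $[-2\ve,-\ve],$ respectively. Set
$$\chi(s)=\int_{-\infty}^{s/R}(\chi_1-\chi_2)(t)\,dt.$$
Then $0\le\chi\le1,$ and $\chi$ is supported in $[-2R,-\ve R].$ We estimate $f(tR)$ by (iii) and \eqref{cov} on the support of $\chi_1,$
and by \eqref{grow} on the support of $\chi_2.$ This gives
\begin{equation}\label{up}
\int\chi'f\,ds=\int(\chi_1-\chi_2)(t)f(tR)\,dt\le\Big(\frac pT-q+b+C_1\ve\Big)R+O(1),
\end{equation}
where $C_1$ does not depend on $\ve.$

{\it Step 3. A lower bound for the same integral.} Fix $y\in(0,\pi/2),$ and put $\ell=-\log\cos y$ and $L=1+\tan y.$
In this step $C$ may depend on $\ve$ but not on $y,$ while $O(1)$ may depend on both. Neither depends on $R.$
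For large $R,$ the function
$$I(t)=\int\chi(s)W(e^{s+it})\,ds,\qquad|t|\le y,$$
involves only points near which $W$ is subharmonic and \eqref{two} holds. At these points $W=O(R),$ by \eqref{grow}. Since
$\chi''=O(R^{-2}),$ we get, in the sense of distributions,
$$I''(t)\ge-\int\chi''(s)W(e^{s+it})\,ds\ge-O(1).$$
Therefore
\begin{equation}\label{cvx}
2I(0)\le I(y)+I(-y)+O(1).
\end{equation}

Let $h(s)$ be any of $f_1(s),$ $f_2(s),$ $s.$ For a fixed $c\in\R,$ Taylor's formula for $\chi(s+c)$ and \eqref{grow} show that
$$\int\chi(s)h(s-c)\,ds=\int\chi h\,ds+c\int\chi'h\,ds+O(1),\qquad\Big|\int\chi'h\,ds\Big|\le CR.$$
As $\log\re e^{s\pm iy}=s-\ell,$ it follows from \eqref{two} that
$$I(\pm y)\le\int\chi f\,ds+\ell\int\chi'f\,ds+CR+O(1),$$
$$I(0)\ge\int\chi f\,ds-CR-O(1).$$
Now \eqref{cvx} gives $\ell\int\chi'f\,ds\ge-CR-O(1).$ Comparing with \eqref{up} and letting $R\to\infty,$ we find
$$p/T-q+b+C_1\ve\ge-C/\ell.$$
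It remains to let $y\to\pi/2,$ and then $\ve\to0.$\qed
\smallskip

Two more observations will be used to check (iii) and (iv).

First, let $0<T<\tau(a),$ and let $c(\lambda)=\lambda^mv+O(\lambda^{m+1}),$ $v\ne0,$ be a germ satisfying \eqref{contact}.
By \eqref{tay}, there is a $c_0>0$ such that, for all small $x>0,$
\begin{equation}\label{fx}
F_x(\lambda)=xe_1+c(c_0x^{1/(mT)}\lambda)=xe_1+c_0^mx^{1/T}\lambda^mv+O(\lambda^{m+1})
\end{equation}
maps $\D$ into $D\cap U.$

Second, consider a K\"ahler metric with bisectional curvature in $[-B,-A].$ Let $v$ and $\theta$ be a nonvanishing holomorphic
vector field and covector field along a holomorphic curve $F(\zeta).$ The standard curvature inequality for holomorphic sections,
applied to the tangent and cotangent bundles, gives
\begin{equation}\label{curv}
\partial_\zeta\partial_{\bar\zeta}\log\|v\|^2\ge A\|F'\|^2,\qquad
\partial_\zeta\partial_{\bar\zeta}\log(\|\theta\|^*)^2\ge-B\|F'\|^2.
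\end{equation}
So $B\log\|v\|+A\log\|\theta\|^*$ is subharmonic. For the metric
$$\kappa_{\B_n}(z;u)^2=\frac{|u|^2}{1-|z|^2}+\frac{|\langle u,z\rangle|^2}{(1-|z|^2)^2}$$
one may take $A=1$ and $B=2.$
\smallskip

\noindent{\it Proof of Theorem \ref{type}.} (a) We may assume that $s_*(a)>0.$ Within the proof, $\sigma$ denotes an arbitrary number
in $(0,s_*(a)).$ Then $s_D(\zeta e_1)>\sigma$ nontangentially. For such a $\zeta,$ choose an embedding $\psi:D\to\B_n$ with
$\psi(\zeta e_1)=0$ and $\sigma\B_n\subset\psi(D).$ Put
$$\|u\|_\xi=\kappa_{\B_n}(\psi(\xi e_1);d\psi(\xi e_1)u),\qquad Q(t)=\frac{\sigma(1-t^2)}{\sigma^2-t^2}.$$
The function $Q$ increases on $[0,\sigma),$ and $Q(0)=1/\sigma.$ The explicit formula for the metric of a ball shows that
$\kappa_{\sigma\B_n}(z;\cdot)\le Q(|z|)\kappa_{\B_n}(z;\cdot).$ Hence, if $|\psi(\xi e_1)|<\sigma,$ then
\begin{equation}\label{cmp}
\|u\|_\xi\le\gamma_D(\xi e_1;u)\le\kappa_D(\xi e_1;u)\le Q(|\psi(\xi e_1)|)\,\|u\|_\xi.
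\end{equation}

We apply Proposition \ref{key} to $N_\xi=\gamma_D(\xi e_1;\cdot),$ with $T<\tau$ and $v$ as in \eqref{fx}.
Condition (i) is \eqref{cmp} at $\xi=\zeta.$

If $\zeta=x$ is real, the segment from $xe_1$ to $0$ leaves the compact set $\psi^{-1}(\frac\sigma2\overline\B_n).$ So its
$\gamma_D$-length is at least $\sigma/2.$ As this holds for all small $x,$ we get (ii).

If $g\in\mathcal O(D,\D)$ and $g(xe_1)=0,$ then the $m$-th Taylor coefficient of $g\circ F_x$ equals $c_0^mx^{1/T}dg(xe_1)v.$
Its modulus is at most $1,$ which gives (iii).

To check (iv), fix $0<r<r'<\sigma.$ Nontangentially in $\zeta,$ the map
$$h(\lambda)=\psi(\Phi_\zeta(\lambda)e_1)$$
is defined for $|\lambda|<r/r'.$ By the Schwarz lemma, $|h|\le r'$ on $r\overline\D.$ Put
$$w_0(\xi)=2\log N_\xi(v)+\log N^*_\xi(\theta),\qquad w_1(\xi)=2\log\|v\|_\xi+\log\|\theta\|^*_\xi.$$
By \eqref{curv}, $w_1$ is subharmonic. By \eqref{cmp} and its dual form, $w_0(\zeta)\le w_1(\zeta)-2\log\sigma,$ and
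$w_1\le w_0+\log Q(r')$ on $\Phi_\zeta(r\overline\D).$ Consequently,
\begin{equation}\label{mean}
w_0(\zeta)\le M_rw_0(\zeta)+\log\frac{Q(r')}{\sigma^2}.
\end{equation}
In view of \eqref{log}, condition (iv) holds with
$$p=2,\qquad q=1,\qquad b=\frac{\log(Q(r')/\sigma^2)}{-\log(1-r^2)}.$$

Thus $1-2/T\le b,$ that is, $\sigma^2\le(1-r^2)^{1-2/T}Q(r').$ Letting $r'\to r,$ $T\to\tau$ and $\sigma\to s_*(a),$ we obtain
\eqref{gen} for $r<s_*(a).$ For the remaining $r$ it is trivial.
\smallskip

(b) Let $(1,m_2,\dots,m_n)$ be the multitype of $a,$ so that $m_n=\tau.$ Put
$$\pi_t(z)=(tz_1,t^{1/m_2}z_2,\dots,t^{1/m_n}z_n),\qquad t>0.$$
We use the following results of J. Yu \cite{Yu1,Yu2}. In suitable holomorphic coordinates centered at $a,$ the domain $D$ is given by
$$\re z_1>P(z')+o\Big(|z_1|+\sum_{j=2}^n|z_j|^{m_j}\Big),$$
where $P$ is a real polynomial. The model $E=\{\re z_1>P(z')\}$ is hyperbolic and invariant under all $\pi_t.$ Moreover,
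\begin{equation}\label{yu}
\lim_{t\to0+}\kappa_D(\pi_t(\xi e_1);\pi_tu)=\kappa_E(\xi e_1;u),\qquad\re\xi>0,\ u\in\C^n.
\end{equation}

Let $0<r<\sigma<\limsup s_D(a_j).$ After passing to a subsequence, there are embeddings $\psi_j:D\to\B_n$ with $\psi_j(a_j)=0$ and
$\sigma\B_n\subset\psi_j(D).$ Let $t_j$ be the real part of the first coordinate of $a_j.$ Nontangentiality gives $|a_j|=O(t_j).$
So we may assume that $\pi_{t_j}^{-1}(a_j)\to\zeta e_1,$ where $\re\zeta=1.$ By Montel's theorem, we may also assume that
$\psi_j\circ\pi_{t_j}$ converges locally uniformly on $E$ to a map $\psi\in\mathcal O(E,\B_n)$ with $\psi(\zeta e_1)=0.$

Define $\|u\|_\xi$ by means of this $\psi,$ and let $N_\xi=\kappa_E(\xi e_1;\cdot).$ The comparison \eqref{cmp} for the maps $\psi_j,$ together
with \eqref{yu}, gives
$$\|u\|_\xi\le N_\xi(u)\le Q(|\psi(\xi e_1)|)\,\|u\|_\xi\quad\mbox{if }|\psi(\xi e_1)|<\sigma.$$
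In particular, $d\psi$ is invertible at these points. By the Schwarz lemma, $|\psi(\Phi_\zeta(\lambda)e_1)|\le|\lambda|$ on $\D.$
The derivation of \eqref{mean} did not use convexity of $N_\xi,$ so \eqref{mean} holds here with $r'=r.$

Take $v=(0,\dots,0,1)$ and $\theta=dz_1.$ The domain $E$ is invariant under $\pi_t$ and under imaginary translations in $z_1.$ Hence
$$N_\xi(v)=(\re\xi)^{-1/\tau}N_1(v),\qquad N^*_\xi(\theta)=(\re\xi)N^*_1(\theta).$$
So $w_0=(1-2/\tau)\log\re\xi+\mbox{const}.$ Now \eqref{mean} and \eqref{log} give $\sigma^2\le(1-r^2)^{1-2/\tau}Q(r),$ which is
\eqref{gen}. It remains to let $\sigma\to\limsup s_D(a_j).$
\smallskip

(c) Keep the notation of (a), but let $r\in(0,1)$ be arbitrary. The supporting half-space at $a$ shows that
$N_\zeta(e_1)\ge1/(2\re\zeta).$ By \eqref{cmp},
$$|h'(0)|=2\re\zeta\,\|e_1\|_\zeta\ge\sigma.$$
So the mean of $|h|^2$ over $\{|\lambda|=r\}$ is at least $\sigma^2r^2.$ Next, the function $\log|d\psi(\xi e_1)v|$ is subharmonic in $\xi.$
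It is at least $\log(\sigma N_\zeta(v))$ at $\xi=\zeta,$ and everywhere
$$|d\psi(\xi e_1)v|^2\le(1-|\psi(\xi e_1)|^2)N_\xi(v)^2.$$
By the concavity of the logarithm,
$$\log(\sigma N_\zeta(v))\le M_r(\log N_{\cdot}(v))(\zeta)+\tfrac12\log(1-\sigma^2r^2).$$
Thus (iv) holds with
$$p=1,\qquad q=0,\qquad b=\frac{\log((1-\sigma^2r^2)/\sigma^2)}{-2\log(1-r^2)}.$$
Proposition \ref{key} gives $-1/T\le b,$ that is, $\sigma^2(1-r^2)^{2/T}\le1-\sigma^2r^2.$ Letting $T\to\tau$ and $\sigma\to s_*(a),$ we get \eqref{con}.
Its optimality is shown in Example 1.\qed
\smallskip

\noindent{\it Proof of Theorem \ref{main} and Corollary \ref{cor}.} Suppose that $\sigma>0$ satisfies \eqref{gen}, and let
$0<\beta\le1-2/\tau.$ Then $\sigma(\sigma^2-r^2)\le(1-r^2)^{1+\beta}.$ The choice $1-r^2=(\sigma/(1+\beta))^{1/\beta}$ gives
\begin{equation}\label{beta}
1-\sigma^2\ge\beta(1+\beta)^{-1-1/\beta}\sigma^{1/\beta}.
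\end{equation}

If $a$ is $\CC^\infty$-smooth and not strictly pseudoconvex, we may take $\beta=1/2.$ Then $1-\sigma^2\ge4\sigma^2/27,$ that is,
$\sigma^2\le27/31.$ This proves Theorem \ref{main}(a) and (b). For (c), put $r^2=3/4$ in \eqref{con} and use $\tau\ge4.$
The last claim of Theorem \ref{main} follows from Example 1 with $k=2.$

If $\tau=\infty,$ we take $\beta=1$ and get $1-\sigma^2\ge\sigma/4.$ This is Corollary \ref{cor}(b).

Finally, $(1+\beta)^{1+1/\beta}\le4$ and $\sigma^{1/\beta}\ge1-(1-\sigma)/\beta.$ So \eqref{beta} implies $8(1-\sigma)\ge\beta-(1-\sigma),$ that is,
$\sigma\le1-\beta/9.$ If $a$ is $\CC^{2,\alpha}$-smooth and not strictly pseudoconvex, then $\beta=\alpha/3$ is admissible.
This gives Corollary \ref{cor}(a).\qed
\smallskip

\noindent{\it Proof of Theorem \ref{kah}.} (a) We may assume that the curvature condition holds on $D\cap U.$ Let $N_\zeta$ be the
$\omega$-norm at $\zeta e_1,$ and take $T<\tau(a)$ and $v$ as in \eqref{fx}.

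The Ahlfors-Schwarz lemma and \eqref{loc} give $\|\cdot\|_\omega\le C\kappa_D$ near $a.$ For the reverse inequality we quote two results.
By W.-X. Shi \cite{Shi}, a complete K\"ahler metric with bounded curvature is uniformly equivalent to one whose curvature tensor has bounded
covariant derivatives of all orders. By D. Wu and S.-T. Yau \cite[Theorem 9]{WY}, for the latter metric each point is the image of the center under a
holomorphic map from a ball of fixed radius in $\C^n,$ with pull-back metric uniformly equivalent to the Euclidean one. Hence
$\kappa_D\le C\|\cdot\|_\omega,$ and (i) holds.

Condition (ii) follows from completeness.

By the Ahlfors-Schwarz lemma, $\|F'_x\|_\omega\le C$ on $\{|\lambda|=1/2\}.$ The vector field $\lambda^{1-m}F'_x(\lambda)$ along $F_x$ is holomorphic, and it
equals $mc_0^mx^{1/T}v$ at $0.$ By \eqref{curv}, the logarithm of its length is subharmonic. The maximum principle gives (iii).

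Finally, \eqref{curv} gives (iv) with $p=B,$ $q=A,$ $b=0$ and any $r.$ By Proposition \ref{key}, $A-B/T\le0.$ So $\tau(a)\le B/A.$
\smallskip

(b) It suffices to show that the bisectional curvature lies in $[-B,-A+B/2].$ This is a polarization argument of the classical kind,
cf. \cite{Ber}. Write $\mathcal R(u,v)=R(u,\bar u,v,\bar v)$ and $H(u)=\mathcal R(u,u),$ and let $u,v$ be unit vectors.
The mean of $H(u+e^{it}v)$ over $t$ equals $H(u)+H(v)+4\mathcal R(u,v),$ and the mean of $\|u+e^{it}v\|^4$ is at least $4.$ Hence
$$\mathcal R(u,v)\le-A+B/2<0.$$
Multiplying $v$ by a unimodular constant, we may assume that the Hermitian product of $u$ and $v$ is real. Then $X=(u+v)/2$ and $Y=(u-v)/2$ are
orthogonal, and $\|X\pm iY\|=1.$ By the K\"ahler symmetries,
$$H(X+iY)+H(X-iY)=2\mathcal R(u,v)+8\mathcal R(X,Y).$$
Since $\mathcal R(X,Y)\le0,$ we get $\mathcal R(u,v)\ge-B.$

Sharpness is shown in Example 1.\qed
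\smallskip

\noindent{\it Example 1.} For a real $k\ge1,$ write $z=(\tilde z,z_n)$ and let
$$\EE_k=\{z\in\C^n:|\tilde z|^2+|z_n|^{2k}<1\},\qquad a=(1,0,\dots,0).$$
This domain is convex and $\CC^2$-smooth, and $\tau(a)=2k.$ If $k$ is an integer, it is $\CC^\infty$-smooth and $a$ is h-extendible.
Each automorphism of $\B_{n-1}$ lifts to an automorphism of $\EE_k$ preserving
$$\varrho(z)=|z_n|(1-|\tilde z|^2)^{-1/(2k)}.$$
So any $z\in\EE_k$ can be moved to $(0,\varrho(z)).$

Along a nontangential sequence $a_j\to a$ we have $\varrho(a_j)\to0.$ By \eqref{lip}, $s_{\EE_k}(a_j)\to s_{\EE_k}(0).$ Further,
$$\B_n\subset\EE_k\subset R_k\B_n,\qquad R_k^2=\max_{0\le r\le1}\big(r^2+(1-r^2)^{1/k}\big).$$
Hence $s_*(a)\ge1/R_k,$ while \eqref{con} says that $s_*(a)\le1/R_k.$ So \eqref{con} is optimal. For $k=2$ we get $s_*(a)=2/\sqrt5.$

Now consider on $\EE_k$ the form $\omega$ with the Hartogs-type potential
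$$-\log\big((1-|\tilde z|^2)^{1/k}-|z_n|^2\big)-(1-1/k)\log(1-|\tilde z|^2).$$
It is invariant under the automorphisms above. With $t=|z_n|^2/(1-|z_n|^2),$ the potential equals
$$-\log(1-|z_n|^2)+\frac{k+t}k|\tilde z|^2+\frac{t^2+(k+1)t+k^2}{2k^2}|\tilde z|^4+O(|\tilde z|^6).$$
At $\tilde z=0,$ and therefore everywhere, $\omega$ is positive, and its length element dominates both $\kappa_{\B_{n-1}}(\tilde z;d\tilde z)$ and
$|d\varrho|/(1-\varrho^2).$ So $\omega$ is a complete K\"ahler metric.

By symmetry, it is enough to compute the holomorphic sectional curvature at $(0,z_n)$ for vectors in the $(z_1,z_n)$-plane. In the unit
frame along these two axes, the expansion gives
$$R_{1\bar11\bar1}=-2+\frac{2(k-1)t}{(k+t)^2},\qquad R_{1\bar1n\bar n}=-1+\frac{k(k-1)}{(k+t)^2},\qquad R_{n\bar nn\bar n}=-2.$$
The components not obtained from these by the K\"ahler symmetries vanish. If the first component of a unit vector has squared modulus $y,$ then
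$$H=-2+2(k-1)\frac{ty^2+2ky(1-y)}{(k+t)^2}.$$
Since $0\le ty^2+2ky(1-y)\le t+k/2\le(k+t)^2/(2k),$ we obtain
$$-2\le H\le-1-1/k.$$
With $B=2$ and $A=1+1/k,$ we have $2B/(2A-B)=2k=\tau(a).$ For $k=2,$ the ratio $A/B$ is $3/4.$ By the proof of Theorem \ref{kah}(b), the bisectional
curvature lies in $[-2,-1/k].$ So equality holds in Theorem \ref{kah}(a) as well.
\smallskip

\noindent{\it Example 2.} In Theorem \ref{main}(a), $s_*(a)$ cannot be replaced by the lower limit along the normal, whatever constant less than $1$ is used.
For $\ve>0,$ let
$$\Omega=\{z\in\C^2:\re z_1>0,\ |z_2|^2<\ve+\cos\arg z_1\}.$$
This Hartogs domain is pseudoconvex, because $-\log(\ve+\cos t)$ is convex for $|t|<\pi/2.$ The map
$$z\mapsto\Big(\frac{z_1-1}{z_1+1},\frac{2z_2\sqrt{z_1}}{z_1+1}\Big)$$
sends $\Omega$ biholomorphically onto a domain between $\B_2$ and $\sqrt{1+2\ve}\,\B_2,$ and it sends $(1,0)$ to $0.$ The dilations in $z_1$ are automorphisms
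of $\Omega.$ Hence $s_\Omega(x,0)\ge(1+2\ve)^{-1/2}$ for all $x>0.$ Yet $\partial\Omega$ coincides with $\{\re z_1=0\}$ near the origin. The Cayley transform in $z_1$
alone turns $\Omega$ into a bounded domain with the same properties at a Levi flat boundary point.

\begin{thebibliography}{99}

\bibitem{BF} E. Bedford, J.E. Forn{\ae}ss, {\it Domains with pseudoconvex neighborhood systems}, Invent. Math. 47 (1978), 1--27.

\bibitem{Ber} M. Berger, {\it Pincement riemannien et pincement holomorphe}, Ann. Scuola Norm. Sup. Pisa 14 (1960), 151--159.

\bibitem{BGZ} F. Bracci, H. Gaussier, A. Zimmer, {\it The geometry of domains with negatively pinched K\"ahler metrics}, arXiv:1810.11389.

\bibitem{DGZ} F. Deng, Q. Guan, L. Zhang, {\it Properties of squeezing functions and global transformations of bounded domains},
Trans. Amer. Math. Soc. 368 (2016), 2679--2696.

\bibitem{FW} J.E. Forn{\ae}ss, E.F. Wold, {\it A non-strictly pseudoconvex domain for which the squeezing function tends to 1 towards the boundary},
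Pacific J. Math. 297 (2018), 79--86.

\bibitem{JK} S. Joo, K.-T. Kim, {\it On boundary points at which the squeezing function tends to one}, arXiv:1611.08356.

\bibitem{KR} N. Kerzman, J.-P. Rosay, {\it Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. 257 (1981), 171--184.

\bibitem{MV} P. Mahajan, K. Verma, {\it A comparison of two biholomorphic invariants}, arXiv:1807.09451.

\bibitem{Nik} N. Nikolov, {\it Behavior of the squeezing function near h-extendible boundary points}, Proc. Amer. Math. Soc. 146 (2018), 3455--3457.

\bibitem{Oh} T. Ohsawa, {\it On complete K\"ahler domains with $C^1$-boundary}, Publ. Res. Inst. Math. Sci. 16 (1980), 929--940.

\bibitem{Qin} X. Qin, {\it Normal limits of the squeezing function and strict pseudoconvexity}, arXiv:2611.16703.

\bibitem{Shi} W.-X. Shi, {\it Ricci flow and the uniformization on complete noncompact K\"ahler manifolds}, J. Differential Geom. 45 (1997), 94--220.

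\bibitem{WY} D. Wu, S.-T. Yau, {\it Invariant metrics on negatively pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. 33 (2020), 103--133.

\bibitem{Yu1} J. Yu, {\it Peak functions on weakly pseudoconvex domains}, Indiana Univ. Math. J. 43 (1994), 1271--1295.

\bibitem{Yu2} J. Yu, {\it Weighted boundary limits of the generalized Kobayashi-Royden metrics on weakly pseudoconvex domains},
Trans. Amer. Math. Soc. 347 (1995), 587--614.

\bibitem{Z1} A. Zimmer, {\it A gap theorem for the complex geometry of convex domains}, arXiv:1609.07050.

\bibitem{Z2} A. Zimmer, {\it Characterizing strong pseudoconvexity, obstructions to biholomorphisms, and Lyapunov exponents}, arXiv:1703.01511.

\end{thebibliography}

\end{document}
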